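\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz}
\usepackage[margin=0.9in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{On the maximum $k$th eigenvalue of outerplanar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda_k(G)$ be the $k$th largest adjacency eigenvalue of a graph $G$, and let $F_q=K_1\vee P_{q-1}$ be the fan on $q$ vertices. Brooks, Gu, Hyatt, Linz and Lu showed that, for fixed $k$, the maximum of $\lambda_k$ over connected outerplanar graphs on $n$ vertices is $\sqrt{n/k}+1+O(1/\sqrt n)$. We prove an exact bound that is uniform in $k$. If $n/k$ exceeds an absolute constant, then every outerplanar graph on $n$ vertices satisfies $\lambda_k<\sqrt{n/k}+1$ and $\lambda_k\le\lambda_1(F_{\lceil n/k\rceil})$, with equality only for $k$ disjoint equal fans. For fixed $k$ and $n=kq+r$ with $0\le r<k$, we show that the maximum is $\sqrt{q+\mu_{k,r}}+1+O(1/n)$, where $\mu_{k,r}$ solves a finite optimization problem and vanishes exactly when $r\le k/2$. We also find all connected extremal graphs for $\lambda_3$ when $n=3q$ or $n=3q+2$ is large, which settles two conjectures of the same authors.
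\end{abstract}

\section{Introduction}

For a simple graph $G$ on $n$ vertices, we write $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$ for the eigenvalues of its adjacency matrix $A(G)$. The graph is \emph{outerplanar} if it has a plane drawing with every vertex on the unbounded face, or equivalently if it has neither $K_4$ nor $K_{2,3}$ as a minor. Cvetkovi\'c and Rowlinson~\cite{CR} conjectured that the \emph{fan} $F_n=K_1\vee P_{n-1}$ maximizes $\lambda_1$ among outerplanar graphs. Tait and Tobin~\cite{TT} proved this for large $n$, and Lin and Ning~\cite{LN} showed that $n=6$ is the only exception.

Brooks, Gu, Hyatt, Linz and Lu~\cite{BGHLL} began the study of the higher eigenvalues. Let $\lambda_{k,max}(n)$ be the maximum of $\lambda_k$ over connected outerplanar graphs on $n$ vertices. They proved that, for fixed $k\ge2$,
\begin{equation}\label{eq:old}
\lambda_{k,max}(n)=\sqrt{n/k}+1+O(1/\sqrt n),
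\end{equation}
and they found the extremal graphs for $k=2$ and large $n$. The results for $k=2$ were recently extended to small orders and to other classes of graphs by Lin, Liu, Yin and You~\cite{LLYY} and by Wang and Guo~\cite{WG}. In particular, $\lambda_2$ is at most the largest spectral radius of an outerplanar graph on $\lfloor n/2\rfloor$ vertices. The proofs split the graph according to the signs of an eigenvector. No comparable general principle holds for all $k$: among arbitrary graphs, $k$ disjoint cliques need not maximize $\lambda_k$~\cite{Nik,Linz}.

Our main result is that $k$ disjoint fans are nevertheless optimal among outerplanar graphs, even when $k$ is linear in $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $k\ge1$ and $n\ge Ck$, every outerplanar graph $G$ on $n$ vertices satisfies
\[
\lambda_k(G)<\sqrt{n/k}+1\qquad\text{and}\qquad \lambda_k(G)\le\lambda_1(F_{\lceil n/k\rceil}).
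\]
Equality holds in the second bound if and only if $k$ divides $n$ and $G$ is the disjoint union of $k$ copies of $F_{n/k}$.
\end{theorem}

Joining $k$ fans through one extra vertex, as in~\cite[Corollary 3]{BGHLL}, gives a lower bound that places $\lambda_{k,max}(n)$ between the spectral radii of two consecutive fans.

\begin{corollary}
If $2\le k\le n/C$ and $q=\lceil n/k\rceil$, then $\lambda_1(F_{q-1})\le\lambda_{k,max}(n)<\lambda_1(F_q)$.
\end{corollary}

For fixed $k$ we determine the term of order $1/\sqrt n$ in~\eqref{eq:old}. A \emph{pattern} on $k$ points consists of an integer diagonal $k\times k$ matrix $D$ and a family $\cS$ of subsets of $\{1,\dots,k\}$ whose point--set incidence graph is outerplanar. The sets have size at least $2$ and may be repeated. The \emph{cost} of the pattern is $|\cS|+\tr D$, and its \emph{matrix} is $M=D+\sum_{S\in\cS}\one_S\one_S^T$. Put
\[
\mu_{k,r}=\max\{\lambda_{\min}(M): \text{the pattern has $k$ points and cost at most }r\}.
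\]
Since $|\cS|\le4k$ (see (O3) below), only finitely many of these patterns have $\lambda_{\min}(M)\ge-1$.

\begin{theorem}\label{thm:third}
Fix $k\ge2$ and $0\le r<k$. As $q\to\infty$,
\[
\lambda_{k,max}(kq+r)=\sqrt{q+\mu_{k,r}}+1+O(1/q).
\]
Moreover, $\mu_{k,r}=0$ if $r\le k/2$, while $\mu_{k,r}>3-2\sqrt2$ if $r>k/2$.
\end{theorem}

Thus, for every $k\ge3$, the ceiling in Theorem~\ref{thm:main} cannot be replaced by a floor.

To state our exact results for $k=3$, take three disjoint fans indexed modulo $3$, where the $i$th has center $u^i$ and path $v^i_1v^i_2\cdots$. We define three graphs (see Figure~\ref{fig}).
\begin{itemize}[itemsep=0pt]
\item $T_q$ is obtained from three copies of $F_q$ by adding the three edges $v_1^iu^{i+1}$.
\item $T_q'$ is obtained from three copies of $F_q$ by adding the three edges $v_1^iv_2^{i+1}$.
\item $T_q''$ is obtained from three copies of $F_{q+1}$ by identifying $v_1^2$ with $v_1^3$ and adding $v_1^1u^2$ and $v_2^1u^3$.
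\end{itemize}

\begin{theorem}\label{thm:three}
Let $q$ be sufficiently large.
\begin{enumerate}[(a),itemsep=0pt]
\item Exactly two connected outerplanar graphs on $3q$ vertices maximize $\lambda_3$, namely $T_q$ and $T'_q$. The maximum is $\sqrt q+1-\frac{3}{2q}+O(q^{-3/2})$.
\item The only connected outerplanar graph on $3q+2$ vertices that maximizes $\lambda_3$ is $T''_q$. The maximum is $\sqrt{q+2-\sqrt3}+1+O(1/q)$.
\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\centering
\newcommand{\hexa}{\foreach \i in {0,...,5}{\coordinate (h\i) at ({60*\i}:1);\fill (h\i) circle (2pt);}
\draw (h0)--(h1)--(h2)--(h3)--(h4)--(h5)--cycle;}
\newcommand{\fan}[4]{\path (#1)++({#3-(#4)*32}:.9) coordinate (a) (#1)++({#3-(#4)*62}:.9) coordinate (b) (#1)++({#3-(#4)*105}:.9) coordinate (c);
\draw (#2)--(a)--(b) (#1)--(a) (#1)--(b) (#1)--(c);\draw[dashed] (b)--(c);
\foreach \p in {a,b,c,#1}{\fill (\p) circle (2pt);}}
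\begin{tikzpicture}[scale=.8]
\hexa\fan{h0}{h1}{120}{1}\fan{h2}{h3}{240}{1}\fan{h4}{h5}{360}{1}
\begin{scope}[xshift=5.5cm]
\hexa\coordinate (x) at (30:1.73);\coordinate (y) at (150:1.73);\coordinate (z) at (270:1.73);
\draw (h0)--(x)--(h1) (h2)--(y)--(h3) (h4)--(z)--(h5);
\fan{x}{h1}{180}{1}\fan{y}{h3}{300}{1}\fan{z}{h5}{60}{1}
\end{scope}
\begin{scope}[xshift=11cm]
\hexa\draw (h1)--(h5);\fan{h0}{h1}{120}{1}\fan{h2}{h3}{240}{1}\fan{h4}{h3}{120}{-1}
\end{scope}
\end{tikzpicture}
\caption{From left to right, the graphs $T_q$, $T_q'$ and $T_q''$.}\label{fig}
\end{figure}

Conjecture 2 of~\cite{BGHLL} asserts that $T_q$ is the unique extremal graph on $3q$ vertices. It therefore predicts the right value, but uniqueness fails. Conjecture 4 of~\cite{BGHLL} asserts that the extremal graph on $3q+2$ vertices is $T_{q+1}$ with a vertex of degree $2$ deleted. That graph has one edge fewer than $T''_q$, so this conjecture is false.

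Section 2 sets up a matrix indexed by the vertices of large degree and constructs test vectors for it. Expanding a resolvent to eliminate the other vertices is an idea we take from~\cite{BGHLL,LLLW}. Theorems~\ref{thm:main}, \ref{thm:third} and~\ref{thm:three} are proved in Sections 3, 4 and 5, and Section 6 lists what remains open.

\section{Notation and lemmas}

For a vertex set $X$, let $N[X]$ be its closed neighborhood and $e(X)$ the number of edges inside it. A \emph{linear forest} is a disjoint union of paths. We write $M\succeq M'$ if $M-M'$ is positive semidefinite. We use the following facts about an outerplanar graph on $n$ vertices with maximum degree $\Delta$.

\begin{enumerate}[label=(O\arabic*),itemsep=2pt]
\item It has an orientation with all out-degrees at most $2$, and hence at most $2n$ edges. The matrix of this orientation has row sums at most $2$ and column sums at most $\Delta$, so $\lambda_1\le\sqrt{8\Delta}$ (see Hayes~\cite{Hayes}).
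\item Every neighborhood induces a linear forest, and no vertex has three neighbors on a cycle avoiding it. Two vertices are joined by at most $2$ paths of length $2$ and at most $8$ paths of length $3$~\cite[Lemma 3]{BGHLL}.
\item Outside a vertex set $Z$ there are at most $4|Z|$ disjoint connected sets that each have two or more neighbors in $Z$. Indeed, replacing each by an edge between two of these neighbors gives an outerplanar multigraph on $Z$ with multiplicities at most $2$.
\item The vertices can be placed on a circle so that the edges are noncrossing segments. The ends of two disjoint paths then never alternate around the circle.
\end{enumerate}

\subsection{Test vectors}

Given $U\subseteq V(G)$ and $w\notin U$, put $S_w=N(w)\cap U$. Let $V_1$ and $V_2$ consist of the vertices $w\notin U$ with $|S_w|=1$ and $|S_w|=2$, and let $V_0$ consist of all other vertices outside $U$. An edge $vw$ is \emph{crossing} if $v,w\in V_1$ and $S_v\ne S_w$. The next lemma gives a vector $3$-coloring, in the sense of~\cite{KMS}, with additional cancellation.

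\begin{lemma}\label{lem:vectors}
Let $G$ be outerplanar, let $U\subseteq V(G)$, and let $\cM$ be a matching of crossing edges. There are unit vectors $(x_u)_{u\in U}$ in a Euclidean space such that, with $b_w=\sum_{u\in S_w}x_u$, the following hold.
\begin{enumerate}[(a),itemsep=0pt]
\item $\ip{x_u}{x_{u'}}=-\frac12$ if $\{u,u'\}$ is an edge, a set $S_w$, or a set $S_v\cup S_w$ with $vw\in\cM$.
\item $b_w=0$ for $w\in V_0$, and $\|b_w\|=1$ for $w\in V_1\cup V_2$.
\item If $v,w\in V_1\cup V_2$ are adjacent, then $\ip{x_u}{x_{u'}}\le0$ for distinct $u,u'\in S_v\cup S_w$.
\item $\|\sum_{v\in N(w)\setminus U}b_v\|^2\le32\,|N(w)\setminus U|$ for every $w\notin U$.
\end{enumerate}
\end{lemma}

\begin{proof}
By adding isolated vertices we may assume $|U|\ge3$. Draw $G$ as in (O4). A \emph{connector} is an edge of $\cM$, or a vertex outside $U$ that is not covered by $\cM$. Let $S_Y$ be the set of neighbors in $U$ of a connector $Y$. In the polygon $\conv U$, draw the edges of $G[U]$ and the sides of $\conv S_Y$ for all $Y$ with $|S_Y|\ge2$. Call these segments \emph{chords}. A chord \emph{separates} two points if they lie strictly on opposite sides of it.

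Any two points of $S_Y$ are joined by a path through $Y$. By (O4), no chord separates them, and no chord separates the ends of an edge of $G[U]$. So the chords do not cross, and they cut the polygon into \emph{cells}, whose adjacencies form a tree. Moreover, $\conv S_Y$ is a cell whenever $|S_Y|\ge3$.

Let $e_1,e_2,\dots$ be orthonormal. We arrange that the vertices of each cell receive, in one of the two cyclic orders, vectors
\[
(e_{i_1}-e_{i_2})/\sqrt2,\quad (e_{i_2}-e_{i_3})/\sqrt2,\quad\dots,\quad(e_{i_m}-e_{i_1})/\sqrt2
\]
with distinct indices $i_1,\dots,i_m$. To do so, treat the cells one at a time along the tree. The side that a new cell shares with an earlier cell prescribes $i_1,i_2,i_3$, and we take unused indices for the rest. On each cell the vectors sum to zero, consecutive vectors have inner product $-\frac12$, and all other pairs are orthogonal. This proves (a) and (b).

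Now let $w$ lie in the connector $Y$, and let $T$ be the union of $S_Y$ and the sets $S_v$ with $v\in N(w)\cap(V_1\cup V_2)$. We claim that only sides of $\conv S_Y$ can separate two points $u,u'\in T$. These points are joined by a path whose interior lies in $Y$, apart from possibly a neighbor of $u$ and a neighbor of $u'$ in $V_1\cup V_2$. By (O4), a separating chord comes from a connector that meets this path. A connector containing a vertex of $V_1\cup V_2$ has at most two neighbors in $U$. If one of them is $u$ or $u'$, its chord ends there and does not separate $u$ from $u'$. This proves the claim. It also shows that $u$ and $u'$ in (c) are not separated at all, so they lie on a common cell, and (c) follows.

By the claim, the points of $T$ on a closed arc between consecutive points of $S_Y$ lie on one cell. (If $|S_Y|\le1$, all of $T$ does.) Thus $T$ is covered by one cell and the cells adjacent to it. An index occurs in at most four of these cells, and so in at most eight vectors $x_u$ with $u\in T$. The sum in (d) is $\sum_{u\in T}m_ux_u$, where $0\le m_u\le2$ by (O2) and $\sum m_u\le2|N(w)\setminus U|$. By the Cauchy--Schwarz inequality in each coordinate, its squared norm is at most $8\sum m_u^2$. This proves (d).
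\end{proof}

\subsection{Eliminating the vertices of small degree}

From now on $\lambda$ is a sufficiently large real number, $\nu(G)$ is the number of eigenvalues of $G$ that are at least $\lambda$, and
\[
t=\frac1{\lambda-2},\qquad Q=(\lambda-1)^2,\qquad\text{so that}\quad \lambda/t=Q-1.
\]
In Sections 2 and 3 all implied constants are absolute. If $K$ is symmetric and $K\preceq\frac34\lambda I$, then the identity $t^{-1}(\lambda I-K)^{-1}=I+t(K-2I)+t(K-2I)(\lambda I-K)^{-1}(K-2I)$ gives
\begin{equation}\label{eq:expand}
t^{-1}\ip{b}{(\lambda I-K)^{-1}b}=\|b\|^2+t\ip{b}{(K-2I)b}+O\big(t^2\|(K-2I)b\|^2\big).
\end{equation}

To \emph{attach an $m$-fan} at a vertex $w$ is to add a path on $m\ge1$ new vertices and join all of them to $w$. Taking a Schur complement, we see that this has the same effect on $\nu$ as adding
\begin{equation}\label{eq:am}
a(m)=\one^T(\lambda I-A(P_m))^{-1}\one=t\big(m-2t+O(t^2)\big)\ge t(m-1)
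\end{equation}
to the diagonal entry at $w$. If $\lambda=\lambda_1(F_q)$, then $a(q-1)=\lambda$, and so
\begin{equation}\label{eq:q}
q=Q+2t+O(t^2).
\end{equation}

A \emph{hub} is a vertex of degree at least $\lambda^2/200$, and $U$ now denotes the set of hubs. We allow one vertex outside $U$ to be \emph{marked}, which means that its diagonal entry in $A(G)$ is $\lambda/2$. Put $\varepsilon=1$ if there is a marked vertex and $\varepsilon=0$ otherwise. Write
\[
A(G)=\begin{pmatrix}A_U&B^T\\B&K\end{pmatrix},\qquad
W=t^{-1}\big(A_U-\lambda I+B^T(\lambda I-K)^{-1}B\big).
\]
By (O1), $\|K\|\le\lambda/5+\lambda/2$. Hence $\nu(G)$ is the number of nonnegative eigenvalues of $W$. For a family of vectors $x=(x_u)$, put $W[x]=\sum W_{uu'}\ip{x_u}{x_{u'}}$. If $W\succeq0$, then $\nu(G)=|U|$ and $W[x]\ge0$.

Call a possibly marked outerplanar graph \emph{small} if it has $n\le3\lambda^{3.8}$ vertices. Then $|U|=O(\lambda^{1.8})$. By (O2), a hub has at most $3|U|$ neighbors outside $V_1$, so it has at least $\lambda^2/300$ neighbors in $V_1$.

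A \emph{run} is a component of the graph on $V_1\cup V_2$ formed by the edges $vw$ with $S_v=S_w$. Every run is a path, and a run in $V_2$ has at most two vertices. For a hub $u$, let $\Gamma_u$ be the graph on the runs in $N(u)$ whose edges are the edges of $G$ between a $V_1$-run and a $V_2$-run. It is a linear forest by (O2). Let $c_u$ be its number of components and $p_u$ its number of $V_1$-runs. In a small graph $p_u,c_u\ge1$. Put
\[
\delta=\sum_{u\in U}(p_u+c_u-2),\qquad R=|U|+|V_0|+\delta .
\]

\begin{lemma}\label{lem:key}
Let $G$ be small, and let $K_0$ be $K$ with its diagonal set to zero.
\begin{enumerate}[(a),itemsep=0pt]
\item For every matching $\cM$ of crossing edges there is a family $x$ with
\[
W[x]\le n-(Q+2t)|U|-|V_0|-e(U)/t-t(\delta+|\cM|)+O(\varepsilon+t^2R).
\]
\item For every $U'\subseteq U$ there is a family $x$ with $W[x]\le|N[U']|-(Q+2t)|U'|+O(\varepsilon+t^2R)$.
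\item The matrix $L=B^T(K_0-2I)B$ has nonpositive diagonal entries and bounded off-diagonal entries. Each column of $(K_0-2I)B$ has squared norm $O(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $w\notin U$ \emph{regular} if $w\in V_1$ and $w$ has exactly two neighbors outside $U$, both in its own run. By (O3), $|V_2|\le4|U|$. Contracting every vertex of $V_1$ into its hub and using (O1) and (O2), we find that only $O(R)$ edges of $G-U$ lie outside the $V_1$-runs. There are at most $R$ such runs. So there are $O(R)$ irregular vertices, and their degrees in $G-U$ sum to $O(R)$. For every $x$, the vector $(K_0-2I)Bx$ vanishes at the regular vertices. Together with (O2), this proves (c).

For (a), take $x$ from Lemma~\ref{lem:vectors} and put $b=Bx$. Parts (b) and (d) of that lemma give $\|b\|^2=n-|U|-|V_0|$ and $\|(K_0-2I)b\|^2=O(R)$. The mark contributes $O(1)$ to~\eqref{eq:expand}. Therefore
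\[
W[x]=n-Q|U|-|V_0|-e(U)/t+t\ip{b}{(K_0-2I)b}+O(\varepsilon+t^2R).
\]
In $\ip{b}{(K_0-2I)b}$, the vertices and edges of a run contribute $-2$ in total. An edge of some $\Gamma_u$ contributes $1$, and an edge of $\cM$ contributes $-1$. Every other edge contributes at most $0$, by parts (a)--(c) of Lemma~\ref{lem:vectors}. If there are $p'$ runs in $V_2$, then the forests $\Gamma_u$ have $\sum p_u+2p'-\sum c_u$ edges in all. Hence
\[
\ip{b}{(K_0-2I)b}\le-\sum_u(p_u+c_u)-|\cM|=-2|U|-\delta-|\cM|,
\]
which proves (a).

For (b), apply Lemma~\ref{lem:vectors} to $G-(U\setminus U')$ and $U'$, and put $x_u=0$ outside $U'$. The same argument gives $\|b\|^2\le|N[U']|-|U'|$, $\ip b{(K_0-2I)b}\le-2|U'|$ and $\|(K_0-2I)b\|^2=O(R)$.
\end{proof}

\begin{lemma}\label{lem:negative}
If $G$ is small and $W$ has a negative eigenvalue, then $n\ge Q\nu(G)+\lambda^2/800$.
\end{lemma}

\begin{proof}
Let $d_v$ denote the degree of $v$. Applying~\eqref{eq:expand} to a column of $B$ and using (O2), we get
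\[
W_{uu}\le|N(u)\setminus U|-Q+O\Big(1+t^2\sum_{v\in N(u)\setminus U}d_v\Big).
\]
By (O1) and (O3), the sets $S_v$ with $|S_v|\ge2$ have total size $O(|U|)$. So $\sum_v|S_v|\le n+O(|U|)$ and $\sum_v|S_v|d_v=O(n+\lambda^2|U|)$. It follows that $\tr W\le n-Q|U|+O(\lambda^{1.8})$.

On the other hand, $(\lambda I-K)^{-1}\succeq I/(2\lambda)$, the rows of $B$ indexed by $V_1$ give $B^TB\succeq(\lambda^2/300)I$, and $\|A_U\|=O(\lambda^{0.9})$. Thus $W\succeq-(Q-\lambda^2/700)I$. As $W$ has $|U|-\nu(G)\ge1$ negative eigenvalues, $\tr W\ge-Q(|U|-\nu(G))+\lambda^2/700$. Comparing the two bounds proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove both bounds together. Let either $\Theta=Q$, or $\lambda=\lambda_1(F_q)$ and $\Theta=q$. Define the \emph{surplus} of $G$ by
\[
s(G)=|V(G)|-\Theta\,\nu(G).
\]
If $\Theta=q$, a \emph{pendant fan} is an induced copy of $F_q$ whose vertices have, all together, at most one neighbor outside it. If $\Theta=Q$, we agree that there are no pendant fans. We first show that small graphs have a growing surplus. We then use that surplus to pay for cutting small pieces off an arbitrary graph.

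\subsection{Small graphs}

\begin{lemma}\label{lem:slack}
There are constants $c,C_0>0$ with the following property. If $G$ is small, $W\succeq0$, and $G$ has at most $c\,\nu(G)$ pairwise disjoint pendant fans, then $s(G)\ge ct\,\nu(G)-C_0\varepsilon$.
\end{lemma}

\begin{proof}
For $\Theta=Q$ this follows from Lemma~\ref{lem:key}(a). Let $\Theta=q$, fix a large $C_0$, and suppose that there is a sequence of counterexamples with $q\to\infty$ and $c\to0$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Write $\nu=\nu(G)=|U|\ge1$. (If $\nu$ stays bounded, an integer that is $o(\nu)$ is eventually zero.) Let $\cM$ be a maximal matching of crossing edges. Lemma~\ref{lem:key}(a) and~\eqref{eq:q} give
\[
\varepsilon+|V_0|+e(U)+\delta+|\cM|=o(\nu).
\]
In particular $t^2R=o(1)$. Call a hub $u$ \emph{plain} if $p_u=c_u=1$, no hub is adjacent to $u$, and no neighbor of $u$ in $V_1\cup V_2$ is marked. All but $o(\nu)$ hubs are plain. For a vertex set $H$, let $m_H=|H\cap U|$.

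\step{Claim 1:} There is no family of $\Omega(\nu)$ disjoint sets $H$ such that $|H|\ge qm_H+1$ and no hub outside $H$ has a neighbor in $H$.

\smallskip
Otherwise, apply Lemma~\ref{lem:key}(b) to the set $U'$ of hubs outside these sets. We get $n\ge|N[U']|+\sum|H|\ge q\nu+\Omega(\nu)$, whereas $s(G)<ct\nu$.

\step{Claim 2:} Let $Z\supseteq V_0$ be a set of $o(\nu)$ vertices outside $U$. Consider disjoint connected sets $H$ avoiding $Z$, each containing at most six hubs, all plain. Let $y_H$ be $\pm1$ on $H\cap U$ and zero on the other hubs. Suppose that the restrictions of the vectors $By_H$ to the complement of $Z$ have disjoint supports, and let $\beta_H$ be their squared norms. Then $\beta_H\ge(q-1)m_H$ for all but $o(\nu)$ of the sets.

\smallskip
By (O3), we may discard the sets with two or more neighbors in $Z$. Sort the others into classes according to the restriction of $By_H$ to $Z$. There are $O(|Z|)$ classes in which this restriction is nonzero. Let $y=y_H$ for a set in the zero class, or $y=y_H-y_{H'}$ for two sets in the same class. Then $By$ vanishes on $Z$ and at the marked vertex. By~\eqref{eq:expand} and Lemma~\ref{lem:key}(c),
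\[
0\le y^TWy\le\|By\|^2-(q-1)\|y\|^2+o(1).
\]
Each $\beta_H$ is an integer. So the desired inequality holds throughout the zero class and fails at most once in each other class.

\step{Claim 3:} $|V_2|=o(\nu)$.

\smallskip
The paths of $\Gamma_u$ alternate between the two kinds of runs, so $N(u)$ contains at most $p_u+c_u$ runs in $V_2$. Let $Z$ consist of $V_0$ and the vertices of $V_2$ adjacent to a hub that is not plain. Then $|Z|=o(\nu)$. \emph{Link} two plain hubs if they have a common neighbor in $V_2$. It suffices to show that there are $o(\nu)$ links.

A plain hub $u$ has at most two links. If it has two, the corresponding $V_2$-runs are attached to opposite ends of its $V_1$-run. A cycle of links through $u$ would then give a cycle of $G-u$ containing that run, contrary to (O2). So the links form a linear forest.

Suppose there are $\Omega(\nu)$ links. Choose $\Omega(\nu)$ disjoint paths of links, with no link between two of them, such that each is either a whole component with two to six hubs or has exactly six hubs. For each path, let $H$ consist of its hubs and all $w\in V_1\cup V_2$ for which $S_w$ lies in the path. Let $y_H$ alternate in sign along the path. Then $By_H$ is $\pm1$ on $H\cap V_1$ and vanishes on $H\cap V_2$, which has at least $m_H-1$ vertices. Outside $H\cup Z$ it has at most four nonzero entries, each $\pm1$, and it has none if the path is a whole component. In both cases $\beta_H\le|H|-m_H-1$. By Claim 2, all but $o(\nu)$ of the sets have $|H|\ge qm_H+1$. This contradicts Claim 1 and proves Claim 3.

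\medskip
Finally, let $Z=V_0\cup V_2\cup V(\cM)$, so that $|Z|=o(\nu)$. For a plain hub, let $H$ be the fan formed by the hub and its $V_1$-run. All but $o(\nu)$ of these fans avoid $Z$. Those that do are components of $G-Z$, because $\cM$ is maximal. By (O3), all but $o(\nu)$ have at most one neighbor in $Z$, and so by hypothesis all but $o(\nu)$ have $|H|\ne q$. Claim 2, with $\beta_H=|H|-1$, shows that all but $o(\nu)$ have $|H|\ge q$. This again contradicts Claim 1.
\end{proof}

\begin{corollary}\label{cor:small}
Every small graph $G$ has $s(G)\ge-O(1)$. Moreover:
\begin{enumerate}[(a),itemsep=0pt]
\item if $G$ is nonempty, unmarked and has no pendant fan, then $s(G)>0$;
\item if $n\ge\lambda^{3.1}$ and $G$ has at most two disjoint pendant fans, then $s(G)=\Omega(\lambda^{0.1})$;
\item if $e(U)\ge\sqrt\lambda$, then $s(G)\ge\lambda^{1.4}$.
\end{enumerate}
\end{corollary}

\begin{proof}
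If $W$ has a negative eigenvalue, then $s(G)=\Omega(\lambda^2)$ by Lemma~\ref{lem:negative} and~\eqref{eq:q}. Otherwise, Lemma~\ref{lem:key}(a) gives $s(G)\ge e(U)/t-O(1)$, which proves the first assertion and (c). Parts (a) and (b) are clear if $\nu(G)\le n/(2\Theta)$, and follow from Lemma~\ref{lem:slack} if not.
\end{proof}

\subsection{Arbitrary graphs}

Let $J$ be a possibly marked outerplanar graph with an unmarked root $w$ and $h$ other vertices. Put $\Phi_J(f)=f^T(A(J)-\lambda I)f+\lambda f_w^2$. Let $J(m)$ be $J$ with an $m$-fan attached at $w$, and let $J(0)=J$. The next lemma lets us replace $J$ by a fan.

\begin{lemma}\label{lem:replace}
Suppose that $s(J(m))\ge\sigma$ for $0\le m\le\Theta+1$. Then there are integers $j\ge0$ and $p\ge1$ with $\Theta j+p\le h-\sigma+4$ such that the form $\Phi_J(f)-a(p)f_w^2$ has at most $j$ nonnegative eigenvalues.
\end{lemma}

\begin{proof}
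As $\sigma\le s(J)\le h+1$, we can write $h-\sigma+2=\Theta j+\xi$ with $j\ge0$ and $0\le\xi<\Theta$. Put $m=\lceil\Theta-\xi\rceil$ and $p=\lceil\xi\rceil+1$. Then $\Theta\,\nu(J(m))\le h+1+m-\sigma<\Theta(j+1)$. So $\Phi_J(f)+(a(m)-\lambda)f_w^2$ has at most $j$ nonnegative eigenvalues. By~\eqref{eq:am}, $a(m)+a(p)\ge t(\Theta-1)\ge\lambda$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:surplus}
Every nonempty unmarked outerplanar graph $G$ has $s(G)>0$, unless $\Theta=q$ and $G$ is a disjoint union of copies of $F_q$, in which case $s(G)=0$.
\end{lemma}

\begin{proof}
We have $\lambda_2(F_q)<2$ by interlacing, which gives the last assertion. Let $G$ be a counterexample with the fewest vertices. Then $G$ is connected and $s(G)\le0$, while all graphs with fewer vertices have nonnegative surplus.

We first show that $G$ has no pendant fan. Such a fan would have exactly one outside neighbor $z$. Its Perron vector $\phi$, extended by zero, satisfies $(A(G)-\lambda I)\phi=\gamma e_z$ with $\gamma>0$. Take the eigenvectors of $G-z$ with eigenvalue below $\lambda$, together with $e_z-\kappa\phi$. For large $\kappa$, the matrix $A(G)-\lambda I$ is negative definite on their span. Thus $\nu(G)\le\nu(G-z)$ and $s(G)\ge s(G-z)+1>0$, a contradiction. By Corollary~\ref{cor:small}(a), it follows that $n>3\lambda^{3.8}$.

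Number the vertices $1,\dots,n$ around the circle, and extend $G$ to a triangulation of the polygon. An edge $\alpha\beta$ of the triangulation with $\alpha<\beta$ has \emph{length} $\beta-\alpha$. If its length is at least $2$, it lies in a triangle $\alpha y\beta$ with $\alpha<y<\beta$. We call $y$ its \emph{apex}, and $\alpha y$ and $y\beta$ its \emph{children}. Starting from $1n$ and passing repeatedly to the longer child, we reach an edge $uv$ of length between $\lambda^{3.8}$ and $2\lambda^{3.8}$. Call an edge of the triangulation within $[u,v]$ \emph{long} if its length is at least $\lambda^{3.2}$. The long edges form a binary tree, and their children that are not long subdivide $[u,v]$. So there are at least $\lambda^{0.6}-1$ long edges.

For a long edge $\alpha\beta$, let $G_0$ be $G$ with the open interval $(\alpha,\beta)$ deleted. Let $G_{\alpha\beta}$ be the graph induced on $[\alpha,\beta]$, without the edge $\alpha\beta$. Below we choose $\alpha\beta$ and split $G_{\alpha\beta}$ into graphs $J_1$ and $J_2$, rooted at $\alpha$ and $\beta$, with two properties. First, $\nu(G)$ is at most the number of nonnegative eigenvalues of the form
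\begin{equation}\label{eq:split}
f^T(A(G_0)-\lambda I)f+\Phi_{J_1}(f)+\Phi_{J_2}(f),
\end{equation}
whose three terms share only the variables $f_\alpha$ and $f_\beta$. Second, Lemma~\ref{lem:replace} applies to $J_i$ with parameters $h_i,\sigma_i$ such that
\begin{equation}\label{eq:pay}
\sigma_1+\sigma_2>h_1+h_2-(\beta-\alpha-1)+8.
\end{equation}

These properties give a contradiction. Take $j_i,p_i$ from Lemma~\ref{lem:replace}, and form $G'$ from $G_0$ by attaching a $p_1$-fan at $\alpha$ and a $p_2$-fan at $\beta$. In~\eqref{eq:split}, move $a(p_1)f_\alpha^2$ and $a(p_2)f_\beta^2$ from the last two terms to the first. The form is a restriction of the direct sum of its three terms, so $\nu(G)\le\nu(G')+j_1+j_2$. By~\eqref{eq:pay}, $|V(G')|+\Theta(j_1+j_2)<n$. Hence $s(G)>s(G')\ge0$.

It remains to find the splitting. Say that an edge \emph{passes over} $z$ if it has one end on each side of $z$ in the numbering.

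\step{Case 1:} For some long edge $\alpha\beta$, either there is a $z\in[\alpha,\beta)$ such that $G_{\alpha\beta}$ has no edge from $[\alpha,z]$ to $[z+1,\beta]$, or there is a non-hub $z\in(\alpha,\beta)$ over which no edge of $G_{\alpha\beta}$ passes.

\smallskip
In the first situation, let $J_1,J_2$ be induced on $[\alpha,z]$ and $[z+1,\beta]$. In the second, let them be induced on $[\alpha,z]$ and $[z,\beta]$, each with its own marked copy of $z$. Setting the variables of the two copies equal turns~\eqref{eq:split} into the form of $A(G)-\lambda I$. The graphs $J_i(m)$ are small. A pendant fan of $J_i(m)$ that avoids the root and the mark would be a pendant fan of $G$, so there are at most two disjoint ones. By Corollary~\ref{cor:small}, we may take $\sigma_i=\Omega(\lambda^{0.1})$ for the larger graph and $\sigma_i=-O(1)$ for the other. The right side of~\eqref{eq:pay} is at most $9$, so~\eqref{eq:pay} holds.

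\step{Case 2:} Case 1 does not occur.

\smallskip
No edge of $G_{\alpha\beta}$ passes over the apex $y$ of a long edge $\alpha\beta$, so $y$ is a hub. Suppose $\alpha\beta\ne uv$. By symmetry assume $\alpha\ne u$. Then $\alpha$ is itself the apex of a long edge, and so a hub. Some edge of $G_{\alpha\beta}$ joins $[\alpha,y-1]$ to $[y,\beta]$, and it must end at $y$. Let $z$ be the least neighbor of $y$ in $[\alpha,y)$. Either $z=\alpha$, or no edge of $G_{\alpha\beta}$ passes over $z$. In both cases $z$ is a hub. Distinct long edges have distinct apexes, so $(u,v)$ contains $\Omega(\lambda^{0.6})$ edges between hubs.

Now take $\alpha\beta=uv$, and pass repeatedly to the shorter child until an edge $z(z+1)$ is reached. Every edge of $G_{uv}$ from $[u,z]$ to $[z+1,v]$ occurs along the way, so there are $O(\log\lambda)$ of them. Delete each of these edges and attach a $\lceil\lambda\rceil$-fan at both of its ends. Since $2f_xf_y\le f_x^2+f_y^2$ and $a(\lceil\lambda\rceil)\ge1$, this does not decrease $\nu$. It decreases no degree, and it splits $G_{uv}$ into two graphs $J_1,J_2$ for which all $J_i(m)$ are small. One of them has at least $\sqrt\lambda$ edges between hubs. By Corollary~\ref{cor:small}, we may take $\sigma_1+\sigma_2\ge\lambda^{1.4}-O(1)$. The right side of~\eqref{eq:pay} is $O(\lambda\log\lambda)$, so~\eqref{eq:pay} holds.
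\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\lambda=\sqrt{n/k}+1$ and $\Theta=Q=n/k$, Lemma~\ref{lem:surplus} gives $\nu(G)<k$. This is the first bound. Next let $q=\lceil n/k\rceil$, $\lambda=\lambda_1(F_q)$ and $\Theta=q$. If $\lambda_k(G)\ge\lambda$, then $s(G)\le n-kq\le0$. By Lemma~\ref{lem:surplus}, $n=kq$ and $G$ consists of $k$ copies of $F_q$. This graph has $\lambda_k=\lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:third}}

From now on $n=kq+r$ with $k$ fixed, no vertex is marked, and implied constants may depend on $k$.

\begin{lemma}\label{lem:structure}
Let $G$ be outerplanar with $\lambda_k(G)\ge\lambda$, where $Q\ge q-O(t)$. Then $G$ has exactly $k$ hubs, no two of them adjacent, and $\delta=O(\lambda)$. The sets $S_w$ of size at least $2$ belong to a pattern with matrix $M=B^TB-(q-1)I$ and cost $r-|\{w:S_w=\emptyset\}|$. Moreover, $W\succeq0$,
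\begin{equation}\label{eq:W}
W=M+(q-Q)I+tL+O\big(t^2(1+\delta)\big),
\end{equation}
and $Q\le q+\lambda_{\min}(M)+O(t)$.
\end{lemma}

\begin{proof}
The graph is small and $n-Q\nu(G)\le O(1)$, so $W\succeq0$ by Lemma~\ref{lem:negative}. Lemma~\ref{lem:surplus} gives $k\le|U|=\nu(G)<n/Q<k+1$. By Lemma~\ref{lem:key}(a), $e(U)=0$, $|V_0|=O(1)$ and $\delta=O(\lambda)$. Setting $D_{uu}=|N(u)\cap V_1|-(q-1)$ gives the pattern. The last two assertions follow from~\eqref{eq:expand} and Lemma~\ref{lem:key}(c).
\end{proof}

\begin{lemma}\label{lem:cost}
A pattern on $k$ points whose matrix is positive definite has cost at least $(k+1)/2$.
\end{lemma}

\begin{proof}
The quadratic form of the pattern is $\sum_iD_{ii}x_i^2+\sum_{S\in\cS}x_S^2$, where $x_S=\sum_{i\in S}x_i$. The lemma is clear for $k=1$. For $k\ge2$ we eliminate one or two variables by a linear substitution, leaving the form of a pattern whose cost is lower by at least $1$. The new form is positive definite, so induction applies. Sets that shrink to one point are absorbed into $D$ with no change in cost, and empty sets are discarded.

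Suppose that a point $y$ lies in at most one set. If $D_{yy}\ge1$, put $x_y=0$. Otherwise $M_{yy}\ge1$ forces $D_{yy}=0$ and $y\in S$ for some $S$, and we choose $x_y$ so that $x_S=0$.

We may now assume that the incidence graph has minimum degree at least $2$. An end block then has a face $v,S_1,y_1,\dots,S_p,y_p,S$ on which all vertices except possibly $v$ and $S$ have degree $2$. If $p=1$, put $x_{y_1}=-x_v$. This removes $S_1$, deletes $v$ and $y_1$ from $S$, and preserves $\tr D$. If $p\ge3$, put $x_{y_1}=-x_v$ and $x_{y_2}=x_v$. This contracts a path, removes $S_1$ and $S_2$, and preserves $\tr D$.

Let $p=2$, and write $d_i=D_{y_iy_i}$. The principal submatrix on $y_1,y_2$ shows that $d_1,d_2\ge-1$ and that they are not both $-1$. If $d_2\ge0$, put $x_{y_1}=-x_v$ and $x_{y_2}=0$. The cost drops by $1+d_2$. If $d_2=-1$, put $x_{y_1}=0$ and choose $x_{y_2}$ so that $x_S=0$. Then $x_{S_2}^2$ cancels $d_2x_{y_2}^2$, and the cost drops by $1+d_1\ge1$.
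\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
Take a pattern attaining $\mu_{k,r}\ge0$. By increasing $D$ we may assume that its cost is $r$. In its incidence graph, attach a $(q-1+D_{ii})$-fan at each point $i$, and join the components by bridges between ends of the new paths. This gives a connected outerplanar graph on $kq+r$ vertices. For $Q=q+O(1)$, equation~\eqref{eq:expand} gives $W=M+(q-Q)I+O(t)$. Hence $W\succeq0$ for some $Q=q+\mu_{k,r}-O(t)$, which proves the lower bound. Lemma~\ref{lem:structure}, applied to an extremal graph with $\lambda=\lambda_k(G)$, gives the upper bound.

By Lemma~\ref{lem:cost}, $\mu_{k,r}=0$ for $r\le k/2$. Let $r>k/2$ and $\ell=k-r$, so that $2\ell+1\le k$. Let $\cS$ consist of the pairs within the triples $\{2i-1,2i,2i+1\}$ for $1\le i\le\ell$. Apart from isolated points, its incidence graph is a chain of hexagons. Since $(a+b+c)^2=(a+b)^2+(b+c)^2+(a+c)^2-a^2-b^2-c^2$, there is a pattern of cost $k-\ell=r$ with form
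\[
\sum_{i=1}^{\ell}(x_{2i-1}+x_{2i}+x_{2i+1})^2+\sum_{j\notin\{2,4,\dots,2\ell\}}x_j^2 .
\]
After reordering the points, its matrix is $X^TX$ with $X=\left(\begin{smallmatrix}I&0\\E&I\end{smallmatrix}\right)$, where $E$ is the edge--vertex incidence matrix of a linear forest. As $\|E\|<2$, we have $\|X^{-1}\|<1+\sqrt2$. Therefore $\mu_{k,r}>3-2\sqrt2$.
\end{proof}

\section{Outerplanar graphs with maximum \texorpdfstring{$\lambda_3$}{third eigenvalue}: exact results}

Label the hubs $1,2,3$, and let $x=(x_1,x_2,x_3)$ be unit vectors in the plane with sum zero. Recall that if a cycle lies in an outerplanar graph, then a connected set outside the cycle cannot be adjacent to two nonconsecutive vertices of it. So a pattern on three points that contains all three pairs contains no further set. We call such a pattern \emph{hexagonal}. Its matrix has off-diagonal entries $1$, and its cost is $\tr M-3$. Any other pattern has at most one triple and, say, misses the pair $\{1,3\}$. Then
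\begin{equation}\label{eq:nonhex}
y^TMy=\text{cost}-(\text{number of pairs in }\cS)\qquad\text{for }y=(1,-1,1)^T.
\end{equation}

Suppose that the graph in Lemma~\ref{lem:structure} has a hexagonal pattern of cost $r$, and let $w_{ij}$ be the common neighbor of $i$ and $j$. The components outside the hexagon are then the $V_1$-runs. A run of hub $i$ is joined to at most one vertex $w_{ij}$, and by (O2) this happens through a single edge at an end of the run. As there is no $K_{2,3}$ minor, at most one run of $i$ is joined to a given $w_{ij}$. For a vector $y$, the value $y^TLy$ is the sum of $-2\sum_{i<j}(y_i+y_j)^2$ and the following terms:
\begin{equation}\label{eq:terms}
\begin{cases}
2(y_i+y_j)(y_i+y_l)&\text{for each edge }w_{ij}w_{il},\\
2y_iy_j&\text{for each $V_1$-run of $i$ joined to }w_{ij},\\
-2y_i^2&\text{for each other $V_1$-run of }i.
\end{cases}
\end{equation}

\subsection{When \texorpdfstring{$n=3q$}{n=3q}}

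\begin{proof}[Proof of Theorem~\ref{thm:three}(a)]
For $T_q$ and $T_q'$, the matrix $W$ is symmetric and circulant with positive off-diagonal entries. Its least eigenvalue is therefore $W[x]/3$. Take $x_j=\omega^j$ with $\omega=e^{2\pi\mathrm i/3}$, and note that $\zeta=1+\omega$ has modulus $1$. By rotational symmetry,
\[
tW[x]/3=-\lambda+\beta^*(\lambda I-P)^{-1}\beta .
\]
For $T_q$ we have $P=A(P_{q-1})$ and $\beta=(\zeta,1,\dots,1)^T$. For $T'_q$ we have $\beta=\one$, and the entries $P_{12},P_{21}$ are replaced by $\zeta,\bar\zeta$. The two expressions are equal, as we see by rescaling the first coordinate by $\zeta$ and taking complex conjugates. Hence $\lambda_3(T_q)=\lambda_3(T_q')$. Let $\lambda$ be this number, so that $W[x]=0$ for both graphs. For $T'_q$ we have $M=0$ and $L[x]=-9$. Thus $Q=q-3t+O(t^2)$, which is the stated expansion.

Let $G$ be connected and outerplanar on $3q$ vertices with $\lambda_3(G)\ge\lambda$, and apply Lemma~\ref{lem:structure}. Only finitely many matrices $M$ can occur, so $M\succeq0$. If the pattern is hexagonal, then $\tr M\le3$ forces $M$ to be the all-ones matrix and the cost to be $0$. Otherwise~\eqref{eq:nonhex} shows that the cost is $0$ and that there are no pairs. A triple would give $M[x]=-1$, so $\cS=\emptyset$ and $M=0$. Lemma~\ref{lem:key}(a) gives $\delta=O(1)$, so $L$ also has finitely many possible values. By~\eqref{eq:W},
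\begin{equation}\label{eq:L}
y^TLy\ge-3\|y\|^2\qquad\text{for all }y\in\ker M.
\end{equation}

\step{Case 1:} The pattern is hexagonal.

\smallskip
By~\eqref{eq:L}, $L[x]\ge-9$. On the other hand, $L[x]$ is $-6$ plus the terms in~\eqref{eq:terms}, which take the values $-1,-1,-2$ at $x$. So there is no edge $w_{ij}w_{il}$, and each hub has one $V_1$-run, joined to some $w_{ij}$. If two runs were joined to the same vertex, say $w_{12}$, then $y=(1,-1,0)^T$ would give $y^TLy=-8$, contrary to~\eqref{eq:L}. Thus $G\cong T_q$.

\step{Case 2:} $\cS=\emptyset$ and $M=0$.

\smallskip
Here $L_{ii}=-2p_i$, and $L_{ij}$ counts the edges between $N(i)$ and $N(j)$. Since $L+3I\succeq0$ and $G$ is connected, $L+3I$ is the all-ones matrix. So $G$ consists of three copies of $F_q$, with one edge between each two of their paths. These three edges lie on a cycle avoiding the hubs. By (O2), the two attachment vertices on each path are equal or adjacent.

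Put $b=Bx$ and $g=(K-2I)b$. Both $\|K\|$ and $\|g\|$ are bounded, so continuing~\eqref{eq:expand} as a geometric series gives
\begin{equation}\label{eq:fine}
W[x]=3(q-Q)-9t+t^2\|g\|^2+t^3\big(\ip g{Kg}-2\|g\|^2\big)+O(t^4).
\end{equation}
On the $i$th path, $g$ is obtained by placing $-x_i$ at both ends and adding $x_j$ at the vertex joined to the $j$th path. This path contributes $5$ to $\|g\|^2$ if an attachment vertex is an end, and at most $4$ otherwise. The graph $T_q'$ has $\|g\|^2=15$ and $W[x]=0$, so $G$ must have $\|g\|^2=15$ as well.

Each path is therefore attached at $v_1,v_1$ or at $v_1,v_2$. Give these attachments the types $0,0$ or $1,2$, respectively. At the end in the $i$th path of the edge to the $j$th path, the value of $g$ is $-2x_i$, $x_j-x_i$ or $x_j$ for type $0$, $1$ or $2$. Path edges contribute nothing to $\ip g{Kg}$, and an edge between two paths contributes as follows.
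\[
\begin{array}{c|cccccc}
\text{types of the ends}&00&01&02&11&12&22\\\hline
\text{contribution}&-4&-6&-4&-6&-3&-1
\end{array}
\]
Give the types $0,1,2$ the weights $-2,-\frac52,-\frac12$. Each contribution is at most the sum of its two weights, with strict inequality for $11$. The weights on each path sum to $-4$ or $-3$. Hence $\ip g{Kg}\le-9$, with equality exactly when all three edges have type $12$, that is, when $G\cong T'_q$. By~\eqref{eq:fine}, every other graph has $W[x]<0$, which contradicts $W\succeq0$.

Finally, $T_q$ and $T_q'$ are not isomorphic, since their maximum degrees differ.
\end{proof}

\subsection{When \texorpdfstring{$n=3q+2$}{n=3q+2}}

\begin{proof}[Proof of Theorem~\ref{thm:three}(b)]
The pattern of $T_q''$ is hexagonal, and its matrix has diagonal $(1,2,2)$. The least eigenvalue $2-\sqrt3$ of this matrix is simple, with eigenvector $y=(1,-\theta,-\theta)^T$, where $\theta=(\sqrt3-1)/2$. Let $\lambda=\lambda_3(T''_q)$, and let $L''$ be the matrix $L$ of $T''_q$. First-order perturbation in~\eqref{eq:W} gives
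\begin{equation}\label{eq:T2}
Q=q+2-\sqrt3+t\,y^TL''y/\|y\|^2+O(t^2).
\end{equation}

Let $G$ be outerplanar on $3q+2$ vertices with $\lambda_3(G)\ge\lambda$. By Lemma~\ref{lem:structure}, its pattern has cost at most $2$ and a positive definite matrix. If the pattern were not hexagonal, then by~\eqref{eq:nonhex} it would have at most one pair, so some point would lie in at most one set. The first reduction in the proof of Lemma~\ref{lem:cost} would leave a positive definite pattern of cost at most $1$ on two points, which that lemma forbids. So the pattern is hexagonal and $\tr M\le5$. At most one diagonal entry equals $1$. Hence, after relabeling, the diagonal is $(1,2,2)$ and the cost is $2$.

By~\eqref{eq:W} and~\eqref{eq:T2}, $y^TLy\ge y^TL''y-O(t(1+\delta))$. The only positive terms in~\eqref{eq:terms} come from the edge $w_{12}w_{13}$ and from runs of hubs $2$ and $3$ joined to $w_{23}$. Each of these three terms occurs at most once, and all other terms are negative constants. Hub $1$ has at least one $V_1$-run, which contributes $-2\theta$ if it is joined to $w_{12}$ or $w_{13}$, and $-2$ otherwise. Thus $y^TLy$ is largest exactly when the three positive terms occur, together with one term $-2\theta$ and nothing else. This configuration is $T''_q$. In any other configuration $y^TLy\le y^TL''y-\Omega(1+\delta)$, because $\delta=O(p_1+p_2+p_3)$. Hence $G\cong T''_q$ for large $q$.
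\end{proof}

\section{Future directions}

Our proof of Theorem~\ref{thm:main} needs $n/k$ to be large, and we have not computed the constant $C$. The second bound requires some restriction, since it fails for $k=1$ and $n=6$~\cite{LN}. We expect that the first does not, but we have not been able to prove this.

\begin{conjecture}
Every outerplanar graph on $n$ vertices satisfies $\lambda_k<\sqrt{n/k}+1$ for all $1\le k\le n$.
\end{conjecture}

For $r>k/2$, Theorem~\ref{thm:third} reduces $\mu_{k,r}$ to a finite computation, and Section 5 shows that $\mu_{3,2}=2-\sqrt3$. We do not know a closed formula in general. It would also be interesting to decide whether $k$ disjoint copies of $K_2\vee P_{q-2}$ maximize $\lambda_k$ among planar graphs on $kq$ vertices when $q$ is large.

\end{document}
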